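\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheoremstyle{hypstyle}{}{}{}{}{\bfseries}{.}{ }%
{\thmname{#1}\thmnumber{ (H#2)}}
\theoremstyle{hypstyle}
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\gr}{\nabla}
\newcommand{\intp}{\int_0^{2\pi}}

\title{A short existence proof for steady periodic hydroelastic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

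\begin{document}
\maketitle

\begin{abstract}
\noindent
Baldi and Toland proved the existence of periodic travelling waves, with no
assumption of small amplitude, on deep water covered by a hyperelastic
membrane. We give a short proof of their theorem which dispenses with five of
its twelve hypotheses, enlarges the interval of speeds, and yields a surface
that is a symmetric graph. The unknowns are the strains of the membrane, and the
kinetic energy is written as a supremum over velocity potentials. Neither the
Hilbert transform nor Riemann--Hilbert theory is needed.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

An ideal liquid of infinite depth is in two-dimensional irrotational motion
under gravity. On its surface lies a massless, frictionless sheet whose
cross-section resists stretching and bending like an unshearable hyperelastic
rod \cite[Ch.~4]{Antman}. The question is whether this system carries periodic
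waves of permanent form with prescribed speed and wavelength.

\medskip

Toland \cite{T-steady} obtained such waves by maximizing a Lagrangian, for
materials whose energy is infinite beyond fixed limits of strain. Sheets with
mass are treated in \cite{T-heavy,PT}. Baldi and Toland \cite{BT} proved
existence for finite stored energies with power-law growth, and their theorem is
our subject. They parametrize the surface conformally and recover the material
points through a second unknown, a diffeomorphism. Compactness comes from
Zygmund's theorem on conjugate functions. A sequence of integrability estimates,
which needs five additional hypotheses, leads to non-local Euler equations and
to regularity, and a Riemann--Hilbert argument then recovers Bernoulli's
condition. We know of no other proof of their result. Related problems have since
been studied by local \cite{BT-bif,ZZ} and global \cite{AAS} bifurcation and,
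for flows with vorticity, by variational methods in which the fluid domain is an
unknown \cite{BuT}.

\medskip

Here we keep the physical Lagrangian of \cite{T-steady,BT}, but describe the
membrane by its strains and leave the fluid in the physical plane. The Euler
equations are then the balance laws of a rod loaded by a continuous pressure,
and both regularity and Bernoulli's condition can be read off from them.

\subsection{The physical problem}

Take coordinates $(X,Y)$ that move with the wave speed $c$, with gravity $g>0$
pointing in the direction of decreasing $Y$. The material point $x\in\R$ of the
membrane occupies the position $\br(x)$, and the surface is $\mS=\br(\R)$. Write
\[
\br'=\nu\,\bt,\qquad \mu=\vt',\qquad
\bt=(\cos\vt,\sin\vt),\qquad \bn=(-\sin\vt,\cos\vt),
\]
so that $\nu>0$ is the stretch and $\mu/\nu$ is the curvature. The problem posed
in \cite{BT} is to find $\br$, with $\mS$ a $2\pi$-periodic curve free of
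self-intersections, and a stream function $\psi$, $2\pi$-periodic in $X$, such
that
\begin{subequations}\label{problem}
\begin{align}
\Delta\psi=0&\quad\text{below }\mS,\\
\psi=0&\quad\text{on }\mS,\\
\gr\psi\to(0,c)&\quad\text{as }Y\to-\infty,\\
\tfrac12|\gr\psi|^2+gY=\tfrac12c^2-P&\quad\text{on }\mS,\label{dynamic}\\
\mS\cap\{0\le X\le2\pi\}=\br([x_0,x_0+2\pi])&\quad\text{for some }x_0.
\label{period}
\end{align}
\end{subequations}
The membrane has a stored energy $E(\nu,\mu)$, whose partial derivatives are
indicated by subscripts. With $E_1$ and $E_2$ evaluated at $(\nu(x),\mu(x))$,
the tangential and normal balances of force are
\begin{subequations}\label{rod}
\begin{gather}
\nu\,(E_1)'+\mu\,(E_2)'=0,\label{tangential}\\
P(\br(x))=\frac1\nu\Big(\frac{(E_2)'}{\nu}\Big)'-\frac\mu\nu\,E_1.\label{normal}
\end{gather}
\end{subequations}
The second of these defines the pressure $P$ in \eqref{dynamic}.

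\subsection{Hypotheses}

We number the hypotheses as in \cite{BT}. The first five concern only the
material.

\begin{hyp}(\emph{Hyperelasticity})
$E$ is of class $C^2$ on the half-plane $H:=\{(\nu,\mu):\nu>0\}$.
\end{hyp}

\begin{hyp}(\emph{Evenness}) $E(\nu,-\mu)=E(\nu,\mu)$ on $H$.
\end{hyp}

\begin{hyp}(\emph{Rest state}) $E\ge0$ and $E(1,0)=0$.
\end{hyp}

\begin{hyp}(\emph{Convexity}) The Hessian of $E$ is positive definite on $H$.
\end{hyp}

\begin{hyp}(\emph{Growth}) There are $K_0,K_0',s>0$ and $r,p>1$ such that
\[
E(\nu,\mu)\ge K_0\big(\nu^r+\nu^{-s}+|\mu|^p\big)-K_0'\quad\text{on }H.
\]
\end{hyp}

The other two restrict the speed. Let $A(\ell)$, $\ell>1$, be the area of the
circular segment whose chord has length $2\pi$ and whose arc has length
$2\pi\ell$, and let $A(1)=0$.

\begin{hyp}(\emph{Lower bound on the speed}) $c^2>g+E_{22}(1,0)$.
\end{hyp}

\begin{hyp}(\emph{Upper bound on the speed})
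There is $\mu^*\in(0,1)$ such that, with $\vt^*:=\pi\mu^*/2$ and
$\ell^*:=1/\cos\vt^*$,
\[
E(\nu,\mu^*)\ge\frac{c^2}{4\pi}A(\nu)\qquad\text{for }1\le\nu\le\ell^*.
\]
\end{hyp}

Together, (H6) and (H7) say that
\begin{equation}\label{speeds}
g+E_{22}(1,0)<c^2\le\inf_{1<\nu\le\ell^*}\frac{4\pi E(\nu,\mu^*)}{A(\nu)}.
\end{equation}

\begin{remark}\label{compare}
The hypotheses of \cite{BT} imply these. There (H1--4) and (H6) are the same,
(H5) is assumed with $r>2$, and (H7) is the stronger requirement
\[
E(\nu,\mu^*)\ge\frac{c^2}{4\pi}A(\nu)+\frac{g}{8\pi^2}A(\nu)^2
+\frac g2A(\nu)\sqrt{\nu^2-1}\qquad\text{for all }\nu\ge1.
\]
In particular, \eqref{speeds} contains the interval of speeds in \cite{BT}. The
further hypotheses (H8--12) of \cite{BT}, on the behaviour of $\gr E$ at extreme
strains, are not used here.
\end{remark}

\subsection{Main result and methods}

\begin{theorem}\label{main}
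\emph{(Existence).} Assume \emph{(H1--5)}, and let $c$ satisfy \eqref{speeds}
for some $\mu^*\in(0,1)$. Then \eqref{problem} and \eqref{rod} have a classical
solution with
\[
\br\in C^2,\qquad \nu>0,\qquad \br(x+2\pi)=\br(x)+(2\pi,0).
\]
The surface $\mS$ is the graph of a non-constant, even, $2\pi$-periodic function
$\eta\in C^3$ with $|\eta'|\le\tan\vt^*$.

\emph{(Regularity).} If $E\in C^k$, $k\ge2$, then $\br\in C^k$ and
$\eta\in C^{k+1}$.
\end{theorem}

By Remark \ref{compare} and periodicity, this contains \cite[Theorem~1]{BT},
where $\br$ is of class $W^{k,\infty}$ and $\mS$ of class $W^{k+1,\infty}$.

\medskip

Three choices make the proof short. First, we work with symmetric configurations
whose mean absolute bending is at most $\mu^*$. They are graphs with a common
bound on the slope, so self-intersection cannot occur. Second, we express the
kinetic energy as a supremum of integrals whose integrands never exceed $c^2/2$.
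That bound gives both the estimate and the continuity needed for existence.
Moreover, since the problem is now one of maximization in all its variables, the
potential can be held fixed while the surface is varied. Third, we vary the
strains only where they lie in a compact part of $H$. The Euler equations are
thus obtained before any pointwise bound on the strains, and such bounds follow
by inverting $\gr E$.

Several of the ingredients are borrowed. The combination of Jensen's inequality
with the isoperimetric function $A$ in Lemma \ref{inactive}, and the cosine test
profile in Lemma \ref{positive}, come from \cite{BT}. Symmetric classes are
customary in bifurcation theory, as in \cite{BT-bif}. The use of the pressure as
a Lagrangian density goes back to Bateman \cite{Bateman} and Luke \cite{Luke},
and inequality \eqref{comparison} is a periodic counterpart of classical
comparison theorems for virtual mass (compare \cite{SS}). Truncated variations
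and inversion of the constitutive law are standard in one-dimensional
elasticity; see Antman \cite{Antman76} and Ball \cite{Ball}.

Apart from elementary real, complex and functional analysis, we rely on two
classical facts. One is the isoperimetric inequality: a Jordan curve of length
$L$ encloses an area of at most $L^2/4\pi$. The other is Kellogg's theorem
\cite[Theorems 8.34, 6.14 and 6.19]{GT}: if $D\subset\R^2$ is a bounded domain
of class $C^{j,\alpha}$, with $j\ge1$ and $0<\alpha<1$, then every function that
is smooth near $\partial D$ agrees on $\partial D$ with a function in
$C^{j,\alpha}(\overline D)$ that is harmonic in $D$.

\subsection{Illustrative example}

For positive constants $a,b,d$, the energy
\[
E(\nu,\mu)=a\Big(\nu^2+\frac2\nu-3\Big)+\frac b2\,\mu^2+d\big(e^{\mu^4}-1\big)
\]
satisfies (H1--5) with $r=p=2$ and $s=1$. Take $\mu^*=1/2$. Then
$\ell^*=\sqrt2<\pi/2$, so the segments in (H7) lie in a half-disc of area
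$\pi^3/2$, while $E(\nu,\mu^*)\ge d/16$. Theorem \ref{main} therefore gives a
wave of slope at most $1$ whenever $g+b<c^2\le d/(2\pi^2)$. This material is not
covered by \cite{BT}, whose hypotheses require at least quartic growth in $\nu$
and exclude exponential growth in $\mu$.

\section{The Lagrangian}

From now on (H1--7) are in force. We write $L^p_{2\pi}$ for the Lebesgue space
of $2\pi$-periodic functions, and $[f]$ for the mean of $f$ over a period.
``Periodic'' always refers to the period $2\pi$.

\subsection{The mathematical formulation}

\subsubsection*{The membrane}

A height $h\in\R$ and a pair of \emph{even} functions $\nu\in L^r_{2\pi}$,
$\mu\in L^p_{2\pi}$ determine
\begin{equation}\label{config}
\vt(x):=\int_0^x\mu,\qquad \br(x)=(U(x),V(x)):=(0,h)+\int_0^x\nu\,\bt.
\end{equation}
Set $E(\nu,\mu):=+\infty$ for $\nu\le0$. By (H3--5), $E$ is then non-negative,
convex and lower semicontinuous on $\R^2$. The admissible set $\mA$ consists of
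those $\br$ in \eqref{config} for which
\begin{equation}\label{admissible}
[\mu]=0,\quad [\nu\cos\vt]=1,\quad [\,|\mu|\,]\le\mu^*,\quad
\mE(\br):=\intp E(\nu,\mu)\,dx<\infty.
\end{equation}

\begin{lemma}\label{graph}
Let $\br\in\mA$. Then $1\le[\nu]\le\ell^*$, $U$ is an increasing homeomorphism
of $\R$, and $\br(x+2\pi)=\br(x)+(2\pi,0)$. The curve $\mS=\br(\R)$ is the graph
of an even periodic function $\eta\in C^{1,\alpha}$, for some $\alpha\in(0,1)$,
and
\begin{equation}\label{slope}
\eta'\circ U=\tan\vt,\qquad |\vt|\le\vt^*.
\end{equation}
In particular, \eqref{period} holds with $x_0=0$.
\end{lemma}

\begin{proof}
The angle $\vt$ is odd and periodic, so it vanishes at $0$ and $\pi$. Hence
$2|\vt|\le\int_0^\pi|\mu|\le\pi\mu^*=2\vt^*$. Finite energy implies that $\nu>0$
almost everywhere, and so
\[
0<\nu/\ell^*\le U'=\nu\cos\vt\le\nu\quad\text{a.e.}
\]
Since $[U']=1$, the bounds on $[\nu]$ follow, and $U$ is an odd increasing
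homeomorphism with $U(x+2\pi)=U(x)+2\pi$. Since $V'=\nu\sin\vt$ is odd and
periodic, $V$ is even and periodic. The $C^1$ function
$\eta(X):=h+\int_0^X\tan(\vt\circ U^{-1})$ satisfies $\eta\circ U=V$, because
both sides are absolutely continuous, agree at $0$ and have the same derivative.
Thus $\eta$ is even and periodic, with graph $\mS$.

Finally, $\nu^{-s}\in L^1_{2\pi}$ by (H5). For $0<y-x\le2\pi$, H\"older's
inequality gives $|\vt(y)-\vt(x)|\le C(y-x)^{1-1/p}$ and
\[
y-x\le\Big(\int_x^y\nu\Big)^{\frac s{s+1}}
\Big(\int_x^y\nu^{-s}\Big)^{\frac1{s+1}}
\le C\big(U(y)-U(x)\big)^{\frac s{s+1}}.
\]
So $\vt\circ U^{-1}$, and with it $\eta'$, is H\"older continuous.
\end{proof}

We call $\eta$ the \emph{profile} of $\br$.

\subsubsection*{The fluid}

Let $\Phi$ be the linear space of functions $\phi\in C^1(\R^2)$ that are
periodic in $X$ and satisfy $|\gr\phi|=O(e^Y)$, uniformly in $X$, as
$Y\to-\infty$. For $\phi\in\Phi$ put
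\begin{equation}\label{q}
q_\phi:=c\,\phi_X-\tfrac12|\gr\phi|^2
=\tfrac12c^2-\tfrac12|\gr\phi-(c,0)|^2.
\end{equation}
For any continuous periodic $\eta$, define
\begin{equation}\label{K}
K(\eta):=\sup_{\phi\in\Phi}\int_{\Omega_\eta}q_\phi\,dX\,dY,\qquad
\Omega_\eta:=\{0<X<2\pi,\ Y<\eta(X)\}.
\end{equation}
The next lemma connects this definition with the stream function.

\begin{lemma}\label{stream}
Let $\mS$ be the graph of an even periodic $\eta\in C^{j,\alpha}$, where $j\ge1$
and $0<\alpha<1$. Then \emph{(\ref{problem}a,b,c)} has a unique periodic
solution $\psi$, which is even in $X$ and of class $C^j$ up to $\mS$. The
supremum in \eqref{K} is attained at some $\phi\in\Phi$ with
\begin{equation}\label{qpsi}
q_\phi=\tfrac12c^2-\tfrac12|\gr\psi|^2\quad\text{on and below }\mS.
\end{equation}
\end{lemma}

\begin{proof}
The holomorphic function $w=e^{-i(X+iY)}$ maps the region below $\mS$ onto
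$D\setminus\{0\}$, where $D=\{\rho e^{-iX}:0\le\rho<e^{\eta(X)}\}$ is a bounded
star-shaped domain of class $C^{j,\alpha}$. By Kellogg's theorem, there is a
harmonic function in $C^{j,\alpha}(\overline D)$ with boundary values
$c\log|w|$. It is the imaginary part of a holomorphic function $f$, and
$f\in C^j(\overline D)$ by the Cauchy--Riemann equations. Put
\[
\psi:=cY-\operatorname{Im}f(w),\qquad \phi:=\operatorname{Re}f(w).
\]
Since $|w|=e^Y$, the function $\psi$ solves (\ref{problem}a,b,c) and
$|\gr\phi|=O(e^Y)$. Also $\gr\phi-(c,0)=(-\psi_Y,\psi_X)$, which gives
\eqref{qpsi}. The difference of two solutions of (\ref{problem}a,b,c) vanishes
on $\mS$ and is $o(|Y|)$ at infinite depth. By the maximum principle its modulus
is at most $\e(\max\eta-Y)$ for every $\e>0$. So $\psi$ is unique, and therefore
even.

The formula
\[
\phi(X,\eta(X)+y):=2\phi(X,\eta(X))-\phi(X,\eta(X)-y),\qquad y>0,
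\]
extends $\phi$ to an element of $\Phi$. For any $\chi\in\Phi$,
\[
q_{\phi+\chi}=q_\phi-(-\psi_Y,\psi_X)\cdot\gr\chi-\tfrac12|\gr\chi|^2.
\]
The field $(-\psi_Y,\psi_X)$ is divergence-free, periodic and tangent to $\mS$.
Its vertical component tends to $0$ as $Y\to-\infty$, and $\chi$ is bounded on
$\Omega_\eta$. By the divergence theorem the middle term has integral zero over
$\Omega_\eta$, and so $\phi$ is a maximizer.
\end{proof}

\begin{remark}
The choice $\chi=-\phi$ shows that
$K(\eta)=\frac12\int_{\Omega_\eta}|\gr(\psi-cY)|^2$, which is the kinetic energy
used in \cite{BT}.
\end{remark}

\subsection{The theorem in the variational setting}

The Lagrangian of $\br\in\mA$, with profile $\eta$, is
\[
J(\br):=K(\eta)-\frac g2\intp\eta^2\,dX-\mE(\br).
\]

\begin{theorem}\label{variational}
(a) \emph{(Existence of a maximizer).} $J$ attains its supremum over $\mA$ at
some $\br$. The profile $\eta$ of $\br$ is not constant, and
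$[\,|\mu|\,]<\mu^*$.

\smallskip

(b) \emph{(Euler equations).} Let $\psi$ be the stream function below the graph
of $\eta$, and let
\[
Q(x):=\tfrac12c^2-\tfrac12|\gr\psi(\br(x))|^2-gV(x).
\]
There are absolutely continuous periodic functions $\bF:\R\to\R^2$ and
$M:\R\to\R$ such that, almost everywhere,
\begin{equation}\label{Euler}
\bF'=-Q\,\nu\,\bn,\qquad M'=-\nu\,\bF\cdot\bn,\qquad
\gr E(\nu,\mu)=(\bF\cdot\bt,\,M).
\end{equation}

(c) \emph{(Regularity).} If $E\in C^k$, $k\ge2$, then
$\nu,\mu,\bF,M\in C^{k-1}$, $\nu>0$ everywhere, $\br\in C^k$ and
$\eta\in C^{k+1}$.

\smallskip

(d) \emph{(Dynamic boundary condition).} Equations \eqref{tangential} and
\eqref{dynamic} hold, with $P$ given by \eqref{normal}.
\end{theorem}

Theorem \ref{main} is immediate from Theorem \ref{variational} and Lemmas
\ref{graph} and \ref{stream}. Since our admissible set differs from that of
\cite{BT}, we do not claim that the two methods select the same wave.

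\section{Existence theory}

This section contains the proof of Theorem \ref{variational}(a).

\subsection{Estimates of the Lagrangian}

\begin{lemma}\label{kinetic}
For continuous periodic functions $\eta$ and $\zeta$,
\[
0\le K(\eta)\le\frac{c^2}2\intp(\eta-\min\eta)\,dX,\qquad
|K(\eta)-K(\zeta)|\le2\pi c^2\|\eta-\zeta\|_\infty.
\]
\end{lemma}

\begin{proof}
The choice $\phi=0$ shows that $K\ge0$. Since $q_\phi\le c^2/2$ for every
$\phi$,
\begin{equation}\label{comparison}
K(\eta)\le K(\xi)+\frac{c^2}2\intp(\eta-\xi)\,dX
\qquad\text{whenever }\xi\le\eta.
\end{equation}
If $\xi$ is constant, then $\int_{\Omega_\xi}\phi_X=0$ by periodicity, and so
$K(\xi)=0$. Taking $\xi=\min\eta$ gives the first estimate. Next, $\Phi$ is
invariant under vertical translations, so $K$ is unchanged when a constant is
added to its argument. Taking $\xi=\zeta-\|\eta-\zeta\|_\infty$, and then
exchanging $\eta$ and $\zeta$, gives the second.
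\end{proof}

\begin{lemma}\label{inactive}
If $\br\in\mA$ and $J(\br)>0$, then $\eta$ is not constant and
$[\,|\mu|\,]<\mu^*$.
\end{lemma}

\begin{proof}
We have $K(\eta)>0$, so $\eta$ is not constant, by Lemma \ref{kinetic}. One
period of $\mS$, starting from a lowest point, has length $2\pi\ell$, where
$\ell:=[\nu]\in(1,\ell^*]$, and lies on or above a horizontal chord of length
$2\pi$. Consider the circle whose arc above this chord has length $2\pi\ell$.
Replacing that arc by the period of $\mS$ produces a Jordan curve of the same
length as the circle. The isoperimetric inequality therefore gives
$\intp(\eta-\min\eta)\le A(\ell)$.

If $[\,|\mu|\,]=\mu^*$, then (H2) and Jensen's inequality give
$\mE(\br)\ge2\pi E(\ell,\mu^*)$. By Lemma \ref{kinetic} and (H7),
\[
J(\br)\le\tfrac12c^2A(\ell)-2\pi E(\ell,\mu^*)\le0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{positive}
$\Sigma:=\sup_{\mA}J>0$.
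\end{lemma}

\begin{proof}
For small $\e$, the configuration $\br(x)=(x,\e\cos x)$ is admissible, with
$\nu=1+O(\e^2)$ and $\mu=-\e\cos x+O(\e^3)$. By (H3), $E$ and $\gr E$ vanish at
$(1,0)$, whence $\mE(\br)=\frac\pi2E_{22}(1,0)\e^2+o(\e^2)$. The potential
$\phi=c\,\e\,e^Y\sin X$ gives
\[
K(\eta)\ge c^2\intp\Big(\e\,e^{\e\cos X}\cos X-\frac{\e^2}4e^{2\e\cos X}\Big)dX
=\frac\pi2c^2\e^2+O(\e^3).
\]
Thus $J(\br)\ge\frac\pi2\big(c^2-g-E_{22}(1,0)\big)\e^2+o(\e^2)$, and (H6)
applies.
\end{proof}

\subsection{The existence of a maximum}

Choose $\br_n\in\mA$ with $0<J(\br_n)\to\Sigma$. The profiles satisfy
$|\eta_n'|\le\tan\vt^*$, so Lemma \ref{kinetic} gives
\[
\mE(\br_n)+\frac g2\intp\eta_n^2\,dX<K(\eta_n)\le\pi^2c^2\tan\vt^*.
\]
It follows, using the slope bound again, that the heights $h_n=\eta_n(0)$ are
bounded. By (H5), $(\nu_n,\mu_n)$ is bounded in $L^r_{2\pi}\times L^p_{2\pi}$.
Along a subsequence, $h_n\to h$ and $(\nu_n,\mu_n)\rightharpoonup(\nu,\mu)$
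weakly, with $\nu$ and $\mu$ even. Define $\vt$ and $\br$ by \eqref{config}.
Since $p,r>1$, we have $\vt_n\to\vt$, and then $\br_n\to\br$, uniformly on
$[0,2\pi]$. The first three conditions in \eqref{admissible} pass to the limit.

As a function of $(\nu,\mu)$, the elastic energy is convex, and it is strongly
lower semicontinuous by Fatou's lemma. It is therefore weakly lower
semicontinuous. Hence $\mE(\br)\le\liminf\mE(\br_n)$ and $\br\in\mA$. Since
$\eta_n\circ U_n=V_n$ and $\eta\circ U=V$,
\[
\|\eta_n-\eta\|_\infty\le\tan\vt^*\,\|U_n-U\|_\infty+\|V_n-V\|_\infty\to0,
\]
and so $K(\eta_n)\to K(\eta)$ by Lemma \ref{kinetic}. Consequently
$J(\br)=\Sigma>0$, and Lemma \ref{inactive} completes the proof of part (a).

\section{Euler equations and regularity of the solution}

Henceforth $\br$ is the maximizer. By Lemmas \ref{graph} and \ref{stream}, the
function $Q$ in Theorem \ref{variational}(b) is continuous, even and periodic.

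\subsection{The Euler equations}

\begin{lemma}\label{work}
Suppose that $\br_\e\in\mA$ for all small $|\e|$, that
$\br_\e=\br+\e\bv+o(\e)$ in $W^{1,1}(0,2\pi)$, and that $\mE(\br_\e)$ is
differentiable at $\e=0$. Then
\[
\frac d{d\e}\mE(\br_\e)\Big|_{\e=0}=\intp Q\,\nu\,\bn\cdot\bv\,dx.
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the potential that Lemma \ref{stream} provides for $\eta$, and let
$\Pi:=q_\phi-gY$. Then $\Pi$ is continuous on $\R^2$ and $\Pi\circ\br=Q$. Use
this same $\phi$ as a competitor in the definition of $K(\eta_\e)$. Since
$J(\br_\e)\le J(\br)$, we obtain
\begin{align*}
\mE(\br_\e)-\mE(\br)
&\ge\intp\int_{\eta(X)}^{\eta_\e(X)}\Pi(X,Y)\,dY\,dX\\
&=\intp\Big(\int_{\eta(U_\e)}^{V_\e}\Pi(U_\e,Y)\,dY\Big)\,U_\e'\,dx,
\end{align*}
where we have substituted $X=U_\e(x)$. Write $\bv=(v_1,v_2)$. By \eqref{slope}
and the uniform continuity of $\eta'$,
\[
V_\e-\eta(U_\e)=\e\,(v_2-v_1\tan\vt)+o(\e)
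\]
uniformly in $x$. The inner integral is therefore
$\e\,Q\,(v_2-v_1\tan\vt)+o(\e)$, again uniformly. As $U_\e'\to\nu\cos\vt$ in
$L^1$,
\[
\mE(\br_\e)-\mE(\br)\ge\e\intp Q\,\nu\,\bn\cdot\bv\,dx+o(\e).
\]
The lemma follows because $\e$ may have either sign.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variational}(b)]
Lemma \ref{work}, applied to $\br_\e=\br+(0,\e)$, gives $[Q\nu\cos\vt]=0$. Also
$[Q\nu\sin\vt]=0$, because the integrand is odd. Hence
\[
\bF_0(x):=-\int_0^xQ\,\nu\,\bn
\]
is periodic. Its first component is even and its second is odd. It follows that
$\bF_0\cdot\bt$ is even, that $\bF_0\cdot\bn$ is odd, and that
\[
M_0(x):=-\int_0^x\nu\,\bF_0\cdot\bn
\]
is even and periodic.

The sets $G_m:=\{x:1/m\le\nu(x)\le m,\ |\mu(x)|\le m\}$ are symmetric and
periodic, and they increase to a set of full measure. Let $\mV$ be the linear
space of pairs $(a,b)$ of bounded, measurable, even, periodic functions that
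vanish outside some $G_m$. Suppose that $(a,b)\in\mV$ satisfies
\begin{equation}\label{linearized}
[b]=0,\qquad [a\cos\vt+bV]=0.
\end{equation}
Fix a set $G=G_m$ of positive measure outside which $a$ and $b$ vanish, and let
$\beta(x):=\int_0^xb$. Define $\br_\e$ by \eqref{config}, with the same $h$ and
with
\[
\mu_\e:=\mu+\e b,\qquad \nu_\e:=\nu+\e a+\rho(\e)1_G,\qquad
\rho(\e):=\frac{1-[(\nu+\e a)\cos(\vt+\e\beta)]}{[1_G\cos(\vt+\e\beta)]}.
\]
The choice of $\rho$ ensures that $[\nu_\e\cos\vt_\e]=1$. Its numerator and
denominator are smooth in $\e$. At $\e=0$ the denominator is positive, the
numerator vanishes, and the derivative of the numerator is
\[
-[a\cos\vt-\beta V']=-[a\cos\vt+bV]=0.
\]
So $\rho(\e)=O(\e^2)$. The strains are altered only on $G$, where for small
$|\e|$ they stay in a compact subset of $H$. Thus $\mE(\br_\e)$ is finite and
may be differentiated under the integral sign. Because $[\,|\mu|\,]<\mu^*$, we
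also have $\br_\e\in\mA$ for small $|\e|$. Lemma \ref{work} now applies, with
\[
\bv'=a\,\bt+\beta\,\nu\,\bn,\qquad \bv(0)=\bv(2\pi)=0.
\]
Since $\beta(0)=\beta(2\pi)=0$, two integrations by parts give
\[
\intp(aE_1+bE_2)\,dx=\intp\bF_0\cdot\bv'\,dx
=\intp(a\,\bF_0\cdot\bt+bM_0)\,dx.
\]

The difference between the first and last expressions is a linear functional on
$\mV$ that vanishes on the common kernel of the two functionals in
\eqref{linearized}. It is therefore a linear combination of them. In other
words, there are $\kappa,\lambda\in\R$ such that, with
\[
\bF:=\bF_0+(\lambda,0),\qquad M:=M_0+\lambda V+\kappa,
\]
we have
\[
\intp\big\{a\,(E_1-\bF\cdot\bt)+b\,(E_2-M)\big\}\,dx=0
\qquad\text{for all }(a,b)\in\mV.
\]
For each $m$, the pair $1_{G_m}(E_1-\bF\cdot\bt,\,E_2-M)$ belongs to $\mV$.
Inserting these pairs gives the third equation in \eqref{Euler}. The first two
follow from the definitions of $\bF$ and $M$, because $V'=\nu\sin\vt$.
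\end{proof}

\subsection{Regularity of the solution}

\begin{proof}[Proof of Theorem \ref{variational}(c)]
Let $z\in\R^2$. By (H5), the strictly convex function
$E(\nu,\mu)-z\cdot(\nu,\mu)$ has compact sublevel sets in $H$, and so it has
exactly one critical point. Hence $\gr E:H\to\R^2$ is a bijection, and by (H4)
and the inverse function theorem its inverse is of class $C^{k-1}$. After a
change on a null set, \eqref{Euler} gives
\begin{equation}\label{invert}
(\nu,\mu)=(\gr E)^{-1}(\bF\cdot\bt,\,M).
\end{equation}
In particular, $\nu$ and $\mu$ are continuous, $\nu>0$, and \eqref{Euler} holds
everywhere.

Suppose that $\nu,\mu\in C^j$ for some $j\ge0$. Then $\vt$, $\br$ and $U^{-1}$
are of class $C^{j+1}$, and $\eta\in C^{j+2}$ by \eqref{slope}. By Lemma
\ref{stream}, $\psi$ is of class $C^{j+1}$ up to $\mS$, and so $Q\in C^j$. Then
$\bF,M\in C^{j+1}$ by \eqref{Euler}. If $j\le k-2$, it follows from
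\eqref{invert} that $\nu,\mu\in C^{j+1}$. Induction leads to $j=k-1$, which
gives all the assertions.
\end{proof}

\section{The dynamic boundary condition}

\begin{proof}[Proof of Theorem \ref{variational}(d)]
By \eqref{Euler} and part (c), the functions $E_1=\bF\cdot\bt$ and
$(E_2)'/\nu=-\bF\cdot\bn$ are of class $C^1$. Differentiate them, using
$\bt'=\mu\,\bn$, $\bn'=-\mu\,\bt$ and $\bF'=-Q\nu\,\bn$:
\[
(E_1)'=\mu\,\bF\cdot\bn=-\frac\mu\nu\,(E_2)',\qquad
\Big(\frac{(E_2)'}\nu\Big)'=\nu\,Q+\mu\,E_1.
\]
The first identity is \eqref{tangential}. The second says that the pressure
\eqref{normal} equals $Q$, and by the definition of $Q$ this is \eqref{dynamic}.
\end{proof}

This completes the proofs of Theorems \ref{variational} and \ref{main}.

\begin{small}
\begin{thebibliography}{99}

\bibitem{AAS} B.~F. Akers, D.~M. Ambrose, D.~W. Sulon,
Periodic traveling interfacial hydroelastic waves with or without mass,
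\emph{Z. Angew. Math. Phys.} \textbf{68} (2017), article 141.

\bibitem{Antman76} S.~S. Antman,
Ordinary differential equations of nonlinear elasticity II: Existence and
regularity theory for conservative boundary value problems,
\emph{Arch. Rational Mech. Anal.} \textbf{61} (1976), 353--393.

\bibitem{Antman} S.~S. Antman,
\emph{Nonlinear Problems of Elasticity}, 2nd ed., Springer, New York, 2005.

\bibitem{BT} P. Baldi, J.~F. Toland,
Steady periodic water waves under nonlinear elastic membranes,
\emph{J. Reine Angew. Math.} \textbf{652} (2011), 67--112.
Numbering refers to arXiv:0805.0544.

\bibitem{BT-bif} P. Baldi, J.~F. Toland,
Bifurcation and secondary bifurcation of heavy periodic hydroelastic travelling
waves, \emph{Interfaces Free Bound.} \textbf{12} (2010), 1--22.

\bibitem{Ball} J.~M. Ball, Some open problems in elasticity, in
\emph{Geometry, Mechanics, and Dynamics}, Springer, New York, 2002, 3--59.

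\bibitem{Bateman} H. Bateman,
Notes on a differential equation which occurs in the two-dimensional motion of a
compressible fluid and the associated variational problems,
\emph{Proc. Roy. Soc. London A} \textbf{125} (1929), 598--618.

\bibitem{BuT} G.~R. Burton, J.~F. Toland,
Surface waves on steady perfect-fluid flows with vorticity,
\emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 975--1007.

\bibitem{GT} D. Gilbarg, N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{Luke} J.~C. Luke,
A variational principle for a fluid with a free surface,
\emph{J. Fluid Mech.} \textbf{27} (1967), 395--397.

\bibitem{PT} P.~I. Plotnikov, J.~F. Toland,
Strain-gradient theory of hydroelastic travelling waves and Young measures of
their singular limits,
\emph{Calc. Var. Partial Differential Equations} \textbf{44} (2012), 153--192.

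\bibitem{SS} M. Schiffer, G. Szeg\H{o}, Virtual mass and polarization,
\emph{Trans. Amer. Math. Soc.} \textbf{67} (1949), 130--205.

\bibitem{T-heavy} J.~F. Toland, Heavy hydroelastic travelling waves,
\emph{Proc. R. Soc. A} \textbf{463} (2007), 2371--2397.

\bibitem{T-steady} J.~F. Toland, Steady periodic hydroelastic waves,
\emph{Arch. Ration. Mech. Anal.} \textbf{189} (2008), 325--362.

\bibitem{ZZ} Y. Zhang, K. Zhou,
Steady periodic hydroelastic waves and Wilton ripples with constant vorticity,
arXiv:2508.03748.

\end{thebibliography}
\end{small}

\end{document}
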